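\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Soap bubbles and Rips complexes]{Soap bubbles, Rips complexes, and aspherical manifolds of dimension four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chodosh--Li and Gromov that a closed aspherical manifold of dimension $4$ or $5$ has no metric of positive scalar curvature, and that its metrics of non-negative scalar curvature are flat.

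The obstruction comes from one variational problem, for closed $\mu$-bubbles, used four times. The decomposition of a $3$-manifold along minimal surfaces, which is the hardest step of the original proofs, is replaced by an elementary argument in a Rips complex of its universal cover.
\end{abstract}

\maketitle

\section{Introduction}

The model for the obstructions considered here is a classical theorem of R.\ Schoen and S.-T.\ Yau (for $n\leq 7$) and of M.\ Gromov and B.\ Lawson.

\begin{theo}[\cite{SY79,GL80}]\label{thm.torus}
No Riemannian metric on $T^n$ has positive scalar curvature.
\end{theo}

The minimal hypersurface proof of Theorem \ref{thm.torus} uses the first cohomology of the torus. This paper concerns an extension in which no such cohomology is available.

\subsection{Aspherical manifolds}
A connected manifold is \emph{aspherical} when its universal cover is contractible. We give a new proof of the following result.

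\begin{theo}[Chodosh--Li \cite{CL}, Gromov \cite{G20}]\label{thm.main}
Let $N$ be a smooth closed aspherical manifold of dimension $4$ or $5$. Then $N$ carries no Riemannian metric of positive scalar curvature, and every metric on $N$ with non-negative scalar curvature is flat.
\end{theo}

Schoen--Yau \cite{SY87} outlined an approach in dimension $4$. O.\ Chodosh and C.\ Li proved that case, and dimension $5$ was settled independently by them and by Gromov. (The paper \cite{CL} also contains a separate theorem on $T^n\#X$, which we do not discuss.)

The statement in all dimensions has recently been obtained in a preprint of OpenAI \cite{OA1}, and again by Q.\ Ma, J.\ Wang, Z.\ Xie, G.\ Yu and B.\ Zhu \cite{MWXYZ}. These works prove much more than Theorem \ref{thm.main}. They rely on a new deformation of the metric, which in \cite{MWXYZ} is built by repeatedly solving a nonlinear mean curvature equation and is then combined with a family index theorem. We use none of this.

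\subsection{Idea of the proof of Theorem \ref{thm.main}}
It is enough to treat dimension $5$. The outer frame of the argument is that of \cite{SY87,CL,G20}. Suppose that $N$ has positive scalar curvature. In the universal cover $\tilde N$ one finds a closed $3$-manifold $M_3$ that has positive scalar curvature in a weighted sense, links a geodesic line, and lies as far from that line as one likes. A contradiction follows if $M_3$ bounds in a neighborhood of itself of controlled size.

This filling estimate is the real difficulty. An argument going back to Gromov--Lawson \cite[\S 10]{GL83} shows that a \emph{simply connected} $3$-manifold with uniformly positive scalar curvature resembles a tree at a definite scale. However, nothing makes $M_3$ simply connected. Chodosh--Li \cite[\S 6]{CL} therefore slice $M_3$ along stable minimal spheres and dice the result by free boundary $\mu$-bubbles. Gromov also cuts along minimal surfaces, and studies distance functions on the pieces; see \cite[\S 6]{G20} and \cite[\S 3.10.1]{G23}. The recent treatment in \cite{OA2} cuts, doubles and reglues.

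We do not cut $M_3$. Instead we pass to its universal cover $X$, where the resemblance to a tree is easy to prove. It takes the form of a bottleneck property in the sense of J.\ Manning \cite{Man}. Let $P$ be the Rips complex of $X$ at a fixed scale. The bottleneck property implies that every cycle of positive degree in $P$ bounds near its support. Hence $P$ has no compactly supported cohomology in degrees $\geq 2$. A downward induction on the degree then shows that $\pi_1(M_3)$-invariant rational cocycles of degree $\geq 2$ have invariant primitives. This induction loses all control on distances, but that does no harm, because it never leaves $P$. It follows that $M_3$ bounds rationally in its own Rips complex at the same fixed scale, and this complex can be mapped to a controlled neighborhood of $M_3$ in $\tilde N$.

As a result, the proof needs no Plateau problem, no minimization in a homology class, no free boundary problem, no curvature estimates, and no topology of surfaces or $3$-manifolds. Its only input from geometric measure theory is the existence and interior regularity of closed $\mu$-bubbles.

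The new point is Proposition \ref{prop.fill}, which passes from the universal cover to a uniform filling. Its proof adapts two known devices: Rips's contraction for hyperbolic spaces \cite[III.$\Gamma$.3.23]{BH}, and the computation of cohomological dimension with group ring coefficients \cite[VIII.6.7]{Bro}. The corresponding question for Urysohn width, whether a bound descends from the universal cover, is more delicate \cite{ABG,ABP}. The qualitative fact in the background, that the fundamental group is virtually free (cf.\ \cite{RW}), is not used. The material of Sections \ref{sec.top}--\ref{sec.diam} is known in substance, and we include the proofs.

Section \ref{sec.top} records two properties of $\tilde N$. Section \ref{sec.bubbles} constructs the $\mu$-bubbles, and Section \ref{sec.diam} deduces the bottleneck property. The filling estimate is in Section \ref{sec.rips}, and the proof of Theorem \ref{thm.main} is in Section \ref{sec.proof}.

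\section{Topological preliminaries}\label{sec.top}

Throughout, balls and distance neighborhoods are closed, and submanifolds and covers carry the induced Riemannian metric. Let $(N,g)$ be a closed aspherical Riemannian manifold of dimension $n\geq 1$.

\begin{lemm}\label{lemm.top}
The universal cover $\tilde N$ has the following properties.
\begin{enumerate}
\item It contains a line, that is, a geodesic $\sigma:\RR\to\tilde N$ with $d(\sigma(t),\sigma(t'))=|t-t'|$ for all $t,t'$.
\item There is a function $\Phi(r)\geq r$ such that every ball $B_r(p)\subset \tilde N$ is contractible in $B_{\Phi(r)}(p)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $H_n(\tilde N;\ZZ_2)=0$, the manifold $\tilde N$ is not compact, so it contains arbitrarily long minimizing segments. Move their midpoints into a fixed compact set by deck transformations. A subsequence converges to a line.

For (2), fix $p_0\in \tilde N$. Every ball of radius $r$ has a deck translate in $B_{r+\diam N}(p_0)$, and a contraction of $\tilde N$ moves this compact ball within a compact set.
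\end{proof}

\section{Warped $\mu$-bubbles}\label{sec.bubbles}

For a smooth function $f$ on a Riemannian manifold $X$, the weighted scalar curvature (Perelman's \cite{Per}, with weight $e^f$) is
\[
R^X_f=R_X-2\Delta f-|\nabla f|^2 .
\]

\begin{defi}
A complete oriented Riemannian $k$-manifold $X$ without boundary is \emph{admissible} if $R^X_f\geq k$ for some $f\in C^\infty(X)$. We allow $X$ to be disconnected or empty.
\end{defi}

Components and covers of admissible manifolds are admissible. The next statement is a weighted form of Gromov's $\mu$-bubble separation theorem \cite{G23}; compare \cite{Zhu}, \cite[\S 3]{CL} and \cite[\S 2]{OA2}.

\begin{prop}\label{prop.bubble}
Let $X$ be admissible of dimension $k$, with $2\leq k\leq 7$, and let $K\subset X$ be compact and non-empty. There is a compact smooth domain $\Omega\subset X$ that contains $K$ in its interior, lies in the $7$-neighborhood of $K$, and has admissible (possibly empty) boundary.
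\end{prop}

We prove this in the next two subsections.

\subsection{Existence}
Discard the components of $X$ that miss $K$. Since $7>2\pi$, smoothing the function $0.95\,(d(\cdot,K)-3.5)$ gives a smooth $\rho$ with
\[
|\nabla\rho|\leq 1,\qquad \rho<-\pi\ \text{ on } K,\qquad \rho>\pi\ \text{ on }\{d(\cdot,K)\geq 7\}.
\]
After adding a small constant, $\pm\pi$ are regular values. The set $\{\rho\leq\pi\}$ is compact. On $\{|\rho|<\pi\}$ put $h=-\tan(\rho/2)$, so that
\begin{equation}\label{eq.h}
h^2-2|\nabla h|\geq -1 .
\end{equation}
The unit vector field $\xi=\nabla\rho/|\nabla\rho|$ is smooth near $\{|\rho|=\pi\}$, where $h$ blows up. So we can fix $0<a<b<\pi$ such that $\xi$ is defined and
\begin{equation}\label{eq.barrier}
|h|e^f>|\Div(e^f\xi)|\qquad\text{on }\{a\leq|\rho|<\pi\}.
\end{equation}
Among Caccioppoli sets with $\{\rho<-b\}\subset\Omega\subset\{\rho<b\}$, minimize
\[
\cA(\Omega)=\int_{\partial^*\Omega}e^f-\int_{\Omega\cap\{\rho>-b\}}he^f .
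\]
As $h$ is bounded on $\{|\rho|\leq b\}$, a minimizer $\Omega$ exists by $BV$ compactness.

Let $E=\Omega\cap\{\rho>a\}$. The divergence theorem for $e^f\xi$ on $E$ shows that deleting $E$ from $\Omega$ raises the weighted perimeter by at most $\int_E|\Div(e^f\xi)|$. Since $h<0$ on $E$, it lowers the remaining term of $\cA$ by $\int_E|h|e^f$. By \eqref{eq.barrier}, $E$ has measure zero. Adding $\{\rho<-a\}\setminus\Omega$ to $\Omega$ shows in the same way that this set has measure zero. Thus the boundary of $\Omega$ lies in $\{|\rho|\leq a\}$, away from the constraints.

We now use the standard interior regularity theorem: in dimension at most $7$, a set that locally minimizes perimeter minus the integral of a smooth function has smooth embedded boundary (see \cite{Tam} and \cite[\S 2]{Zhu}). It applies here because the weighted perimeter is the perimeter for the metric of $X$ multiplied by $e^{2f/(k-1)}$. So we may take $\Omega$ to be a compact smooth domain, and it has the position required in Proposition \ref{prop.bubble}.

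\subsection{Stability}
It remains to show that $\Sigma=\partial\Omega$ is admissible. Let $\nu$ be the outward unit normal, $A$ the second fundamental form, and $H=\Div_\Sigma\nu$. The first variation of $\cA$ gives $H+\partial_\nu f=h$. Under a normal variation with speed $\varphi$, the derivative of $H+\partial_\nu f-h$ is
\[
J\varphi=-\Delta_\Sigma\varphi-\langle\nabla_\Sigma f,\nabla_\Sigma\varphi\rangle-W\varphi,
\]
where
\[
W=|A|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)+\partial_\nu h .
\]
The operator $J$ is self-adjoint for the weight $e^f$, and it is non-negative because $\Omega$ minimizes. On each component of $\Sigma$ take a positive first eigenfunction $e^\psi$. The inequality $Je^\psi\geq 0$ reads
\[
-\Delta_\Sigma\psi-\langle\nabla_\Sigma f,\nabla_\Sigma\psi\rangle\geq W+|\nabla_\Sigma\psi|^2,
\]
and therefore
\begin{equation}\label{eq.stab}
R^\Sigma_{f+\psi}=R^\Sigma_f-2\Delta_\Sigma\psi-2\langle\nabla_\Sigma f,\nabla_\Sigma\psi\rangle-|\nabla_\Sigma\psi|^2\geq R^\Sigma_f+2W .
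\end{equation}
The Gauss equation $R_\Sigma=R_X-2\Ric(\nu,\nu)+H^2-|A|^2$ and the identity $\Delta f=\Delta_\Sigma f+H\partial_\nu f+\nabla^2f(\nu,\nu)$ give
\begin{equation}\label{eq.gauss}
R^\Sigma_f=R^X_f+(H+\partial_\nu f)^2-|A|^2-2\Ric(\nu,\nu)+2\nabla^2f(\nu,\nu).
\end{equation}
Combining \eqref{eq.stab}, \eqref{eq.gauss} and \eqref{eq.h}, we obtain
\[
R^\Sigma_{f+\psi}\geq R^X_f+h^2+|A|^2+2\partial_\nu h\geq k-1 .
\]
Since $\Sigma$ is closed and oriented by $\nu$, it is admissible. This proves Proposition \ref{prop.bubble}. \qed

\section{Diameter bounds and bottlenecks}\label{sec.diam}

The following bound goes back to \cite{SY83,GL83}. For proofs by $\mu$-bubbles, see \cite[\S 5]{CL} and \cite[\S 1]{G20}.

\begin{lemm}\label{lemm.diam}
A closed connected admissible surface has diameter at most $7$.
\end{lemm}

\begin{proof}
Apply Proposition \ref{prop.bubble} with $K$ an arbitrary point. Then $\partial\Omega$ is a closed admissible $1$-manifold. It must be empty, because $-2f''-(f')^2\leq 0$ at a minimum of any function $f$. Hence $\Omega$ is the whole surface.
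\end{proof}

We write $[x,y]$ for any minimizing geodesic from $x$ to $y$. Consider the following \emph{bottleneck property} of a complete connected Riemannian manifold:
\begin{equation}\tag{B}\label{B}
\text{every path from $x$ to $y$ meets $B_{14}(z)$, for each $z\in[x,y]$.}
\end{equation}

\begin{lemm}\label{lemm.bottleneck}
A simply connected admissible $3$-manifold $X$ satisfies \eqref{B}.
\end{lemm}

\begin{proof}
Let $z\in[x,y]$ and $r=d(x,z)$. We may assume $d(z,y)>7$. Proposition \ref{prop.bubble} with $K=B_r(x)$ gives a domain $\Omega\subset B_{r+7}(x)$, which contains $x$ in its interior and does not contain $y$. A generic path from $x$ to $y$ crosses $\partial\Omega$ an odd number of times, so it crosses some component $\Sigma$ of $\partial\Omega$ an odd number of times. As $X$ is simply connected, this parity does not depend on the path. Thus every path from $x$ to $y$ meets $\Sigma$.

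In particular there is $w\in\Sigma\cap[x,y]$. Since $r< d(x,w)\leq r+7$, we have $d(z,w)\leq 7$. By Lemma \ref{lemm.diam}, $\Sigma\subset B_{14}(z)$.
\end{proof}

\section{Rips complexes and filling}\label{sec.rips}

No curvature appears in this section. Chains and cochains have rational coefficients.

\begin{prop}\label{prop.fill}
For every closed aspherical $(N,g)$ there is $L>0$ with the following property. Let $M\subset\tilde N$ be a closed connected oriented $3$-dimensional submanifold whose universal cover satisfies \eqref{B}. Then $M$ bounds a rational $4$-chain in its $L$-neighborhood in $\tilde N$.
\end{prop}

For a subset $F$ of a metric space, the \emph{Rips complex} $P(F)$ will be the simplicial complex whose simplices are the finite subsets of $F$ of diameter at most $60$.

Let $X$ be the universal cover of $M$ and $\Gamma$ its deck group. Triangulate $M$ so finely that any two points of a simplex are joined in that simplex by a path of length at most $1$. Lift the triangulation to $X$, let $V\subset X$ be its vertex set, and put $P=P(V)$. Every point of $X$ is within distance $1$ of $V$, bounded subsets of $V$ are finite, and the triangulation of $X$ is a subcomplex of $P$. Since $M$ is compact, $P$ is locally finite and finite dimensional, and its simplices fall into finitely many $\Gamma$-orbits. Their stabilizers are finite, as $\Gamma$ acts freely on $V$.

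\subsection{Cycles bound near their support}

\begin{lemm}\label{lemm.rips}
Every cycle of positive degree in $P$ bounds a chain all of whose vertices are within distance $45$ of the vertex set of the cycle.
\end{lemm}

\begin{proof}
We may assume that the cycle has connected support. For each edge of the support, join its endpoints by a minimizing geodesic in $X$. The union $Z$ of these geodesics is compact and path connected. The finite set
\[
F=\{v\in V: d(v,Z)\leq 15\}
\]
contains the vertices of the cycle and lies within distance $30+15$ of them. So it suffices to show that $P(F)$ is contractible.

Fix $o\in Z$, list $F$ as $v_1,v_2,\dots$ in order of non-decreasing distance from $o$, and let $F_j=\{v_1,\dots,v_j\}$. We show by induction that $P(F_j)$ is contractible. If $d(o,v_j)\leq 30$, which holds for $j=1$, then $P(F_j)$ is a simplex. Otherwise write $v=v_j$, take $z\in[o,v]$ with $d(z,v)=30$, and take $v'\in V$ with $d(v',z)\leq 1$.

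\emph{The vertex $v'$ belongs to $F_{j-1}$.} Apply \eqref{B} to a path that runs in $Z$ from $o$ to a point nearest to $v$, and then follows a minimizing geodesic to $v$. That geodesic has length at most $15$, so it misses $B_{14}(z)$. Hence $d(z,Z)\leq 14$ and $v'\in F$. Also $d(o,v')<d(o,v)$.

\emph{If $w\in F_{j-1}$ and $d(w,v)\leq 60$, then $d(w,v')\leq 60$.} By \eqref{B}, there is $q\in[o,w]\cup[w,v]$ with $d(q,z)\leq 14$. If $q\in[w,v]$, then
\[
d(w,q)=d(w,v)-d(q,v)\leq 60-16=44 .
\]
If $q\in[o,w]$, then
\[
d(w,q)=d(o,w)-d(o,q)\leq d(o,v)-d(o,z)+14=44 .
\]
In either case $d(w,v')\leq 44+14+1<60$.

Since $d(v,v')\leq 31$, these two claims show that the link of $v$ in $P(F_j)$ is a cone with apex $v'$. So $P(F_j)$ is obtained from $P(F_{j-1})$ by coning off a contractible subcomplex, and is again contractible.
\end{proof}

\subsection{Invariant primitives}
Let $C^k_c$ be the space of finitely supported simplicial $k$-cochains on $P$, and let $\delta$ be the coboundary.

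\begin{lemm}\label{lemm.compact}
For $k\geq 2$, every cocycle $c\in C^k_c$ lies in $\delta C^{k-1}_c$.
\end{lemm}

\begin{proof}
Lemma \ref{lemm.rips} gives $H^k(P;\QQ)=0$, so $c=\delta b$ for some cochain $b$, perhaps of infinite support. Let $V'\subset V$ consist of the vertices at distance greater than $45$ from all vertices of the support of $c$. Then $P(V')$ contains all but finitely many simplices of $P$.

Let $\zeta$ be a $(k-1)$-cycle in $P(V')$. By Lemma \ref{lemm.rips}, $\zeta=\partial\eta$ for a chain $\eta$ that avoids the support of $c$, so $b(\zeta)=c(\eta)=0$. A rational cochain that vanishes on all cycles is a coboundary. Hence $b=\delta a$ on $P(V')$ for some cochain $a$, which we extend by zero to $P$. Now $b-\delta a$ is a finitely supported primitive of $c$.
\end{proof}

\begin{lemm}\label{lemm.invariant}
For $k\geq 2$, every $\Gamma$-invariant $k$-cocycle on $P$ is the coboundary of a $\Gamma$-invariant cochain.
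\end{lemm}

\begin{proof}
By downward induction on $k\geq 2$, we construct $\Gamma$-equivariant linear maps $s:C^k_c\to C^{k-1}_c$ such that
\begin{equation}\label{eq.homotopy}
\delta s+s\delta=\id\qquad\text{on }C^k_c .
\end{equation}
For $k>\dim P$ take $s=0$. Suppose that $s$ has been defined on $C^{k+1}_c$. The equivariant map $T=\id-s\delta$ of $C^k_c$ takes values in cocycles, because
\[
\delta T=(\id-\delta s)\delta=s\delta\delta=0 .
\]
From each orbit of $k$-simplices choose one simplex $\tau$, orient it, and let $\tau^*\in C^k_c$ be its dual cochain. Lemma \ref{lemm.compact} gives $b_\tau\in C^{k-1}_c$ with $\delta b_\tau=T\tau^*$. Each $\gamma$ in the finite stabilizer of $\tau$ multiplies $\tau^*$ by a sign $\epsilon(\gamma)$. Replace $b_\tau$ by the average of $\epsilon(\gamma)\gamma b_\tau$ over the stabilizer. It is still a primitive of $T\tau^*$, and it now transforms by the same signs as $\tau^*$. Therefore $s(\gamma\tau^*)=\gamma b_\tau$, $\gamma\in\Gamma$, defines an equivariant map on $C^k_c$ with $\delta s=T$. This is \eqref{eq.homotopy}.

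As there are finitely many orbits, $s(\tau^*)$ is supported within a bounded distance of $\tau$, uniformly over all simplices $\tau$. So $s$ extends to arbitrary cochains by the locally finite sum $sc=\sum_\tau c(\tau)s(\tau^*)$, and \eqref{eq.homotopy} remains true. If $c$ is an invariant cocycle, then $sc$ is invariant and $c=\delta(sc)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.fill}}
Let $Q$ be the Rips complex of the vertex set of $M$, for the intrinsic distance of $M$. It contains the triangulated manifold $M$ as a subcomplex. The covering map does not increase distances, so it induces a $\Gamma$-invariant simplicial map $\pr:P\to Q$.

Let $c$ be any $3$-cocycle on $Q$. By Lemma \ref{lemm.invariant}, $\pr^*c=\delta b$ with $b$ invariant. The restriction of $b$ to the triangulation of $X$ descends to a primitive of $c|_M$, so $c$ vanishes on the fundamental cycle of $M$. Since $c$ was arbitrary, this cycle bounds a rational $4$-chain in $Q$.

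Finally, we extend the inclusion $M\subset\tilde N$ over the $4$-skeleton of $Q$. Send each edge not in $M$ to a minimizing geodesic of $\tilde N$. All edges then have images of diameter at most $L_1=60$. Let $k\geq 2$, and suppose that the $(k-1)$-simplices have images of diameter at most $L_{k-1}$. The boundary of each $k$-simplex is then mapped into a ball of radius $2L_{k-1}$. By Lemma \ref{lemm.top}(2), we can extend over the $k$-simplices not in $M$ so that all $k$-simplices have images of diameter at most $L_k=2\Phi(2L_{k-1})$.

All vertices of $Q$ lie in $M$, so the image of the $4$-chain lies in the $L_4$-neighborhood of $M$. The number $L=L_4$ depends only on $(N,g)$. \qed

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

We first reduce the flatness statement to the non-existence statement, in the usual way. Let $g$ be a metric on $N$ with $R_g\geq 0$. The Ricci flow starting at $g$ exists for a short time and satisfies $\partial_tR=\Delta R+2|\Ric|^2$ \cite{Ham}. By the strong maximum principle, either it produces a metric of positive scalar curvature or $g$ is Ricci flat. In the second case, the Cheeger--Gromoll theorem \cite[Theorem 3]{CG} says that $\tilde N$ is the Riemannian product of a Euclidean space and a closed manifold. The closed factor is contractible, hence a point, and so $g$ is flat.

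Suppose, then, that $N$ has a metric of positive scalar curvature. If $\dim N=4$, replace $N$ by $N\times S^1$. After scaling, we have a closed aspherical $5$-manifold with $R_g\geq 5$. Its universal cover $\tilde N$ is orientable, and is admissible with $f=0$. Let $L$ be given by Proposition \ref{prop.fill}.

Take a line $\sigma$ from Lemma \ref{lemm.top}(1), and let $\sigma_\pm$ be its two rays from $o=\sigma(0)$. For every $x\in\tilde N$,
\begin{equation}\label{eq.rays}
d(x,o)\leq d(x,\sigma_+)+d(x,\sigma_-).
\end{equation}
Indeed, let $\sigma(\pm t_\pm)$ be a point of $\sigma_\pm$ nearest to $x$, at distance $d_\pm$. Then $t_++t_-\leq d_++d_-$, so $2d(x,o)\leq(d_++t_+)+(d_-+t_-)\leq 2(d_++d_-)$.

\subsection{The $4$-dimensional $\mu$-bubble}
Apply Proposition \ref{prop.bubble} in $\tilde N$ to the ball $B_{2L+7}(o)$. This gives a compact domain $\Omega_5$ whose boundary $M_4$ is admissible and satisfies $d(M_4,o)>2L+7$. The ray $\sigma_+$ starts inside $\Omega_5$ and eventually stays outside it. So the algebraic intersection number of $M_4$ with $\sigma_+$ is $\pm1$.

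\subsection{The $3$-dimensional $\mu$-bubble}
Apply Proposition \ref{prop.bubble} in $M_4$ to the non-empty compact set
\[
K=\{x\in M_4: d(x,\sigma_+)\leq L\}.
\]
This gives a compact domain $\Omega_4\subset M_4$ whose boundary $M_3$ is admissible. Distances in $\tilde N$ are at most distances in $M_4$, so $d(\cdot,\sigma_+)\leq L+7$ on $\Omega_4$. By \eqref{eq.rays}, $d(\cdot,\sigma_-)>L$ on $\Omega_4$. Since $M_3$ is disjoint from $K$, we conclude that
\begin{equation}\label{eq.far}
d(\cdot,\sigma(\RR))>L\qquad\text{on }M_3 .
\end{equation}
Moreover, $\Omega_4$ misses $\sigma_-$ and contains $M_4\cap\sigma_+$ in its interior. So the algebraic intersection number of $\Omega_4$ with $\sigma$ is $\pm1$.

\subsection{Filling $M_3$}
The universal cover of each component of $M_3$ is admissible, so it satisfies \eqref{B} by Lemma \ref{lemm.bottleneck}. By Proposition \ref{prop.fill} and \eqref{eq.far}, each component bounds a rational $4$-chain disjoint from $\sigma$. Subtracting these chains from $\Omega_4$ gives a rational $4$-cycle whose intersection number with the properly embedded line $\sigma$ is $\pm1$. This is impossible, since $H_4(\tilde N;\QQ)=0$. Theorem \ref{thm.main} follows. \qed

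\end{document}
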